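\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\title{Sharp Bounds and Exact Evaluation of the Difference of Diagonal Matrix Elements for Neutral Kaons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a CPT-invariant and CP-noninvariant system of neutral kaons the diagonal elements $h_{11}(t)$, $h_{22}(t)$ of the exact effective Hamiltonian differ, and by Khalfin's Theorem the ratio of the two flavour-changing amplitudes varies in time. We determine how small these effects can be. Let $E$ be the distance from the kaon mass to the bottom of the spectrum. Among all Hamiltonians whose amplitudes approach those of Lee, Oehme and Yang, the least possible size of either effect on an interval $[t_1,t_2]$ is $\exp[-(\pi+o(1))E\,t_1t_2/(t_2-t_1)]$ as $E\to\infty$. We then evaluate $h_{11}-h_{22}$ in the one-pole model, with explicit error bounds. Between $0.3\,\tau_L$ and $120\,\tau_L$ it stays on a plateau at $(0.82+0.78\,i)$ MeV, more than twelve orders of magnitude above the published numerical value. Such a plateau also occurs in Friedrichs--Lee models, where it survives the limit of vanishing weak coupling.
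\end{abstract}

\section{Introduction}

Measurements of CP violation and tests of CPT symmetry with neutral kaons are analysed within the approximation of Lee, Oehme and Yang (LOY) \cite{LOY}. In it the subspace spanned by $|\mathbf 1\rangle=|K^0\rangle$ and $|\mathbf 2\rangle=|\bar K^0\rangle$ evolves with a constant matrix $H_{LOY}=M-\frac i2\Gamma$, where $M=M^\dagger$, $\Gamma\ge0$ and $\hbar=c=1$. CPT symmetry makes the diagonal elements of $H_{LOY}$ equal. Its eigenvectors and eigenvalues are then
\begin{equation}
|K_{S,L}\rangle=p|\mathbf 1\rangle\pm q|\mathbf 2\rangle,\qquad
\mu_{S,L}=m_{S,L}-\tfrac i2\Gamma_{S,L},
\end{equation}
with $|p|^2+|q|^2=1$. We assume throughout that
\begin{equation}
\Gamma_S>\Gamma_L>0,\qquad pq\ne0,\qquad
\delta\equiv\langle K_S|K_L\rangle=|p|^2-|q|^2\neq0 .
\end{equation}
The last condition expresses CP violation in the mixing.

The exact amplitudes come from a self-adjoint Hamiltonian $H$ with spectrum in $[m_g,\infty)$. They define an effective Hamiltonian $H_\parallel=(h_{jk})$ and a ratio $r$:
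\begin{equation}
A_{jk}(t)=\langle\mathbf j|e^{-itH}|\mathbf k\rangle,\qquad
H_\parallel(t)=iA'(t)A(t)^{-1},\qquad
r(t)=\frac{A_{12}(t)}{A_{21}(t)} .
\label{def}
\end{equation}
The LOY theory gives the constant value $r=r_0\equiv p^2/q^2$, with $|r_0|\ne1$. Khalfin's Theorem \cite{Kh} says that an exact ratio can be constant only if $|r|=1$. Urbanowski \cite{U02} deduced from it that $h_{11}(t)$ and $h_{22}(t)$ cannot coincide identically when CPT holds and CP does not.

These statements do not give the size of the effects. Khalfin estimated the correction to the LOY theory in the one-pole model, where $K_S$ and $K_L$ have Breit--Wigner amplitudes cut off at $m_g$:
\begin{equation}
\omega_{a,\alpha}(m)=\sqrt{\frac{\Gamma_a}{2\pi}}\,
\frac{c_{a,\alpha}}{m-\mu_a},\qquad m\ge m_g,\quad a=S,L .
\label{pole}
\end{equation}
Here $\alpha$ labels the decay channels. Chiu and Sudarshan \cite{CS}, using the Friedrichs--Lee model, and Nowakowski \cite{No}, using (\ref{pole}), found his estimate far too large. According to \cite{No} the correction is of order $\Gamma/m$. Azimov \cite{Az} gave a general formalism, but noted that quantitative estimates were available only within models.

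The difference of the diagonal elements was studied in the model (\ref{pole}), with $m_g=0$, by Jankiewicz \cite{J04,J06}. The numerical results of \cite{J06} are
\begin{align}
h_{11}(\tau_L)-h_{22}(\tau_L)&\simeq(-7.129\times10^{-17}+1.986\times10^{-13}\,i)\ {\rm MeV},
\label{old1}\\
|r|_{\max}-|r|_{\min}&=3.33067\times10^{-16},
\label{old2}
\end{align}
where $\tau_a=1/\Gamma_a$. These calculations were taken up in \cite{U07,UJ}. In \cite{U07} the value $3.3\times10^{-16}$ is given for $0.01\,\tau_L<t<10\,\tau_L$.

The aim of this paper is to replace such estimates by theorems. We find the optimal model-independent lower bound for both effects, with the exact constant in the exponent. We know of no earlier quantitative lower bound for either. We also evaluate the effects rigorously in the models just mentioned, which corrects (\ref{old1}) and (\ref{old2}).

Several of our tools are classical. Analyticity in time was brought into decay theory by Khalfin \cite{Kh57}. Damping a function on an interval by a bounded analytic factor is Carleman's idea (see \cite{BLS}). The two-constants theorem and such a factor were recently used by Ni and Ying \cite{NY} to solve a different extremal problem, in Hamiltonian simulation. For a single unstable state, the approach of the effective energy to $m_g$ at late times is due to Urbanowski (see \cite{U14}).

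Section 2 contains the algebraic formulae we need. Section 3 turns Khalfin's Theorem into an explicit inequality, and Section 4 shows that its exponent is optimal. Sections 5 and 6 treat the one-pole and Friedrichs--Lee models. Section 7 discusses the earlier numerical values and the tests of CPT symmetry.

\section{Amplitudes and matrix elements of the effective Hamiltonian}

CPT invariance gives $A_{11}=A_{22}$. Hence, wherever the denominators do not vanish \cite{U02},
\begin{equation}
h_{11}-h_{22}=\frac{i\,(A_{21}'A_{12}-A_{12}'A_{21})}{\det A}
=-\frac{i\,A_{21}^2\,r'}{\det A}.
\label{diff}
\end{equation}

For a matrix $X$ with $X_{11}=X_{22}$ put
\begin{equation}
X_{s,l}=X_{11}\pm\frac12\Big(\frac qpX_{12}+\frac pqX_{21}\Big),\qquad
X_x=\frac12\Big(\frac qpX_{12}-\frac pqX_{21}\Big).
\label{comp}
\end{equation}
Then $X|K_S\rangle=X_s|K_S\rangle+X_x|K_L\rangle$ and $X|K_L\rangle=X_l|K_L\rangle-X_x|K_S\rangle$. We write $s,l,x$ for the components of $A(t)$, so that $x$ is the vacuum regeneration amplitude of \cite{Kh,No}. Inverting (\ref{comp}) gives
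\[
A_{11}=\frac{s+l}2,\qquad A_{12}=\frac p{2q}(s-l+2x),\qquad
A_{21}=\frac q{2p}(s-l-2x).
\]
Therefore
\begin{equation}
h_{11}-h_{22}=i\,\frac{(l-s)x'-(l-s)'x}{sl+x^2},\qquad
\frac r{r_0}-1=\frac{4x}{s-l-2x}.
\label{slx}
\end{equation}

We call $g$ the density of $f$ if $f(t)=\int e^{-imt}g(m)\,dm$. Let $u(t)=e^{-itH_{LOY}}$ and $u(-t)=u(t)^\dagger$ for $t\ge0$. By the residue theorem $u$ has the nonnegative density
\begin{equation}
\rho^0(m)=\frac1{2\pi}(m-H_{LOY}^\dagger)^{-1}\,\Gamma\,(m-H_{LOY})^{-1},
\qquad m\in\mathbb R .
\end{equation}
Its diagonal elements are equal and behave as $\Gamma_{11}/(2\pi m^2)$ at infinity. With $e_a=e^{-i\mu_at}$ we have, for $t>0$,
\begin{equation}
u_{21}=\frac q{2p}(e_S-e_L)\ne0,\qquad u_{12}=r_0u_{21}.
\label{u}
\end{equation}

We put $E=m_S-m_g$. A shift of the zero of energy changes neither $r$ nor $h_{11}-h_{22}$. In Sections 3 and 4 we place the zero at $m_S$, and in Sections 5 and 6 at $m_g$.

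\section{A quantitative form of Khalfin's Theorem}

Fix $I=[t_1,t_2]$ with $0<t_1<t_2$. For $a\ge0$ let
\begin{equation}
T_a=\frac{(t_1+a)(t_2+a)}{t_2-t_1},\qquad T=T_0=\frac{t_1t_2}{t_2-t_1}.
\end{equation}

\begin{theorem}
Let $H\ge-E$ be any self-adjoint Hamiltonian. Let $\varrho\in\mathbb C$, $B=1+|\varrho|$ and $a>0$, and suppose that
\[
J\equiv\Big|\int_0^a\big(A_{21}(t)-\varrho^*A_{12}(t)\big)\,dt\Big|>0 .
\]
Then
\begin{equation}
\max_I|A_{12}-\varrho A_{21}|\ \ge\
B\exp\Big[-\pi T_a\Big(E+\frac{\pi B}J\Big)\Big].
\label{ineq}
\end{equation}
\end{theorem}

\begin{proof}
Put $F=A_{12}-\varrho A_{21}$, and let $\varepsilon\in(0,B]$ be any upper bound for $|F|$ on $I$. Since $A(-t)=A(t)^\dagger$, we have $J=|\int_{-a}^0F\,dt|$.

By the spectral theorem $e^{-iEz}F(z)$ is analytic in the lower half-plane, continuous up to the real axis, and bounded by $B$. The two-constants theorem \cite[Theorem 4.3.7]{Ra} bounds it by $B(\varepsilon/B)^{\omega(z)}$, where
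\[
\omega(z)=\frac y\pi\int_I\frac{d\tau}{|\tau-z|^2},\qquad y=-\Im z,
\]
is the harmonic measure of $I$. On the lower semicircle with diameter $[-a,0]$ we have $|\tau-z|\le\tau+a$, so $\omega(z)\ge y/(\pi T_a)$. On this semicircle, therefore,
\[
|F(z)|\le Be^{-\Lambda y},\qquad
\Lambda=\frac{\ln(B/\varepsilon)}{\pi T_a}-E .
\]
If $\Lambda>0$, Cauchy's theorem and Jordan's inequality give
\[
J\le\frac{Ba}2\int_0^\pi e^{-\frac12\Lambda a\sin\vartheta}\,d\vartheta
\le\frac{\pi B}{\Lambda}.
\]
Thus $\Lambda\le\pi B/J$, which also holds if $\Lambda\le0$. Solving for $\varepsilon$ gives (\ref{ineq}).
\end{proof}

Khalfin's Theorem is a special case. If $r\equiv\varrho$ for $t>0$, then $J$ must vanish for every $a$, and so $(1-|\varrho|^2)A_{21}\equiv0$.

Now let CPT hold, let $A$ be continuously differentiable on $I$, and let $A_{21}$ and $\det A$ have no zeros there. We have $|A_{21}|\le1$ and $|\det A|\le1$, so (\ref{diff}) gives, for $\varrho=r(t_1)$,
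\begin{equation}
\max_I|A_{12}-\varrho A_{21}|\le\max_I|r-r(t_1)|
\le\frac{t_2-t_1}{\min_I|A_{21}|^2}\,\max_I|h_{11}-h_{22}| .
\label{chain}
\end{equation}
Together, (\ref{ineq}) and (\ref{chain}) are an explicit lower bound for both effects.

\section{The smallest possible difference $(h_{11}(t)-h_{22}(t))$}

For kaons $E/\Gamma_S$ exceeds $10^{13}$. We therefore keep $H_{LOY}$ and $I$ fixed and let $E\to\infty$. Let $\mathcal M(E,\eta)$ be the class of all CPT-invariant systems such that $|\mathbf 1\rangle,|\mathbf 2\rangle$ are orthonormal, $H\ge-E$, $A$ is continuously differentiable on $I$, and
\[
\|A(t)-u(t)\|\le\eta\qquad\text{for all }t\ge0 .
\]
For small $\eta$ neither $A_{21}$ nor $\det A$ vanishes on $I$, and we can define
\begin{align*}
D(E,\eta)&=\inf_{\mathcal M(E,\eta)}\ \max_I|h_{11}-h_{22}|,\\
R(E,\eta)&=\inf_{\mathcal M(E,\eta)}\ \max_I|r-r(t_1)| .
\end{align*}

\begin{theorem}
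If $\eta=\eta(E)\to0$ and $E\eta\to\infty$, then
\begin{equation}
\lim_{E\to\infty}\frac{\ln D(E,\eta)}E
=\lim_{E\to\infty}\frac{\ln R(E,\eta)}E
=-\,\frac{\pi\,t_1t_2}{t_2-t_1}.
\label{sharp}
\end{equation}
\end{theorem}

The limit does not depend on $\Gamma_S$, $\Gamma_L$, $m_L-m_S$ or the size of $\delta\neq0$.

\begin{proof}
\emph{Lower bound.} Take $\varrho=r(t_1)$ and fix a small $a>0$. By (\ref{u}), uniformly in the class, $\varrho\to r_0$ and
\[
J\to\big|1-|r_0|^2\big|\,\Big|\int_0^au_{21}\,dt\Big| .
\]
This limit is positive because $u_{21}(0)=0$ and $u_{21}'(0+)\ne0$. Also $\min_I|A_{21}|$ stays away from zero. By (\ref{ineq}) and (\ref{chain}) both lower limits in (\ref{sharp}) are at least $-\pi T_a$. Now let $a\to0$.

\emph{Upper bound.} Fix $0<\theta<1$. Below, $C$ denotes constants independent of $E$. For all large $E$ we construct a system in $\mathcal M(E,C/E)$ with
\begin{equation}
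|h_{11}-h_{22}|+|r-r_0|\le Ce^{-\pi\theta TE}\qquad\text{on }I .
\label{goal}
\end{equation}
Letting $\theta\to1$ then proves the theorem.

The LOY value of $A_{12}-r_0A_{21}$ is
\[
F_0(t)=\begin{cases}0,&t\ge0,\\ (1-|r_0|^2)\,u_{21}(-t)^*,&t<0.\end{cases}
\]
We shall approximate $F_0$ by a function $F$ which is very small on $I$ and whose density vanishes below $-E$. Then we build a Hamiltonian from $F$.

\emph{Step 1: a damping factor.} Since $\int_I\tau^{-2}d\tau=1/T$, there is a smooth $\sigma$ with compact support in $(0,\infty)$ such that $0\le\sigma\le1$, $\sigma=1$ on $I$, and
\[
\theta'\equiv\theta T\int\sigma(\tau)\tau^{-2}\,d\tau<1 .
\]
With $\hat\sigma(m)=\int e^{im\tau}\sigma(\tau)\,d\tau$, put
\[
\Phi(t)=\int_0^\infty e^{-imt}\hat\sigma(m)\,dm=\pi\sigma(t)+i\psi(t),\qquad
\psi(t)={\rm P}\!\!\int\frac{\sigma(\tau)\,d\tau}{\tau-t}.
\]
All derivatives of $\Phi$ are bounded. Let $\beta=\theta TE$ and $W=e^{-\beta\Phi}$. The exponential series shows that $W-1$ has an integrable density supported in $[0,\infty)$. Moreover
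\begin{equation}
\begin{gathered}
|W|\le1,\qquad |W'|\le CE|W|,\qquad |W|=e^{-\pi\beta}\ \text{ on }I,\\
0<\beta\psi'(t)\le\theta'E\quad\text{for }t\le0 .
\end{gathered}
\label{W}
\end{equation}

\emph{Step 2: the function $F$.} Let $\chi$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put $F_1(t)=\chi(Et)F_0(t)$. On $t\le0$ the function $F_0$ is a sum of two decaying exponentials, and $F_0(0)=0$. Hence $F_1'$ is bounded uniformly in $E$, and
\begin{equation}
\begin{gathered}
\|F_1-F_0\|_2\le CE^{-3/2},\qquad \|F_1'-F_0'\|_2\le CE^{-1/2},\\
\textstyle\sum_{j=0}^3\|F_1^{(j)}\|_1\le CE .
\end{gathered}
\label{F1}
\end{equation}
The Schwartz function $F_1/W$ has the density
\[
g(m)=\frac1{2\pi}\int_{-\infty}^0e^{iS(t)}F_1(t)\,dt,\qquad S(t)=mt+\beta\psi(t).
\]
For $m\le-E$ and $t\le0$, (\ref{W}) gives $|S'|\ge(1-\theta')|m|$, while the higher derivatives of $S$ are $O(|m|)$. So $1/S'$ and its first three derivatives are $O(1/|m|)$. Three integrations by parts and (\ref{F1}) yield
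\begin{equation}
|g(m)|\le CE|m|^{-3},\qquad m\le-E .
\label{tail}
\end{equation}

Fix a Schwartz function $k$ with $k(0)=1$ and density supported in $[0,1]$. Define
\begin{gather*}
v(t)=\int_{-\infty}^{-E}e^{-imt}g(m)\,dm,\qquad w(t)=v(t)-v(0)\,k(Et),\\
F=F_1-Ww=W\,(F_1/W-w).
\end{gather*}
The density of $F_1/W-w$ is integrable and supported in $[-E,\infty)$. The same is then true of the density $\varphi$ of $F$. All derivatives of $F$ are square integrable, so $\int|m\varphi|\,dm<\infty$. Also $F(0)=0$.

From (\ref{tail}) and Plancherel's theorem,
\[
\|w\|_\infty\le C/E,\quad \|w'\|_\infty\le C,\quad
\|w\|_2\le CE^{-3/2},\quad \|w'\|_2\le CE^{-1/2}.
\]
With (\ref{W}), and since $F_1=0$ on $I$, this gives
\begin{equation}
\|F'\|_\infty\le C,\qquad |F|+|F'|\le Ce^{-\pi\beta}\ \text{ on }I .
\label{small}
\end{equation}
With (\ref{F1}) it also gives $\|F-F_0\|_2\le CE^{-3/2}$ and $\|F'-F_0'\|_2\le CE^{-1/2}$. Carlson's inequality states that the density of a function $f$ has $L^1$ norm at most $(\|f\|_2\|f'\|_2)^{1/2}$. (It follows from the Cauchy--Schwarz inequality with the weight $m^2+{\rm const}$.) If $\varphi_0$ is the density of $F_0$, we obtain
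\begin{equation}
\|\varphi-\varphi_0\|_1\le C/E .
\label{L1}
\end{equation}

\emph{Step 3: the Hamiltonian.} Because $|r_0|\ne1$, the equation $c-r_0c^*=\varphi$ has the unique solution
\[
c=\frac{\varphi+r_0\varphi^*}{1-|r_0|^2}.
\]
The same formula applied to $\varphi_0$ gives $\rho^0_{12}$. Thus $\|c-\rho^0_{12}\|_1\le C/E$ by (\ref{L1}), and $\int c\,dm=0$ because $F(0)=0$. Put
\[
d=\max\big(|c|,\ \rho^0_{11}1_{\{|m|\le E\}}\big),\qquad Z=\int d\,dm,\qquad
\rho=\frac1Z\begin{pmatrix}d&c\\c^*&d\end{pmatrix}.
\]
Then $\rho\ge0$, $\int\rho\,dm$ is the unit matrix, $\rho$ vanishes below $-E$, and its first moment is finite. Since $|\rho^0_{12}|\le\rho^0_{11}$,
\[
|d-\rho^0_{11}|\le|c-\rho^0_{12}|+\rho^0_{11}1_{\{|m|>E\}} .
\]
It follows that $Z=1+O(1/E)$ and $\int\|\rho-\rho^0\|\,dm\le C/E$.

Let $H$ be multiplication by $m$ in $L^2([-E,\infty);\mathbb C^2)$, and let $|\mathbf j\rangle$ be the $j$-th column of $\rho^{1/2}$. The antiunitary map $\Theta(f_1,f_2)=(f_2^*,f_1^*)$ commutes with $H$ and exchanges $|\mathbf 1\rangle$ and $|\mathbf 2\rangle$. The matrix $A$ has the density $\rho$. Hence this system belongs to $\mathcal M(E,C/E)$.

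By construction
\[
A_{12}-r_0A_{21}=\frac FZ,\qquad
A_{21}(t)=\frac{F(-t)^*+r_0^*F(t)}{Z(1-|r_0|^2)} .
\]
In particular $|A_{21}'|\le C$. Using (\ref{diff}) we find
\[
h_{11}-h_{22}=\frac{i\,(A_{21}'F-F'A_{21})}{Z\det A},\qquad
r-r_0=\frac F{ZA_{21}} .
\]
On $I$ the denominators stay away from zero, so (\ref{small}) gives (\ref{goal}).
\end{proof}

The accuracy $\eta=C/E$ of this construction is of the best possible order. To see this, take a nonzero Schwartz function $k$ such that $\tilde k(m)=\int e^{-imt}k(t)\,dt$ is nonnegative and supported in $(-2,-1)$. Every system in $\mathcal M(E,\eta)$ then satisfies, for large $E$,
\[
\eta\|k\|_1\ge\Big|E\int k(Et)(u_{11}-A_{11})\,dt\Big|
=\int\tilde k(m/E)\rho^0_{11}(m)\,dm\ge\frac{\rm const}E .
\]

\section{Calculation of $h_{11}(t)-h_{22}(t)$ and $r(t)$ in the one-pole model}

From now on $m_g=0$ and $E=m_S>0$. For $m\ge0$ the ansatz (\ref{pole}) gives
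\[
\rho_{ab}(m)\equiv\langle K_a|\rho(m)|K_b\rangle
=\frac{G_{ab}}{2\pi(m-\mu_a^*)(m-\mu_b)},\qquad a,b=S,L,
\]
with a constant Hermitian matrix $G$. The CPT condition $\rho_{11}=\rho_{22}$ reads $\rho_{SL}+\rho_{LS}=\delta(\rho_{SS}+\rho_{LL})$ (cf.\ \cite{No}). Its residues at $\mu_S$ and $\mu_L$ give
\[
\frac{G_{LS}}{\mu_S-\mu_L^*}=\frac{i\delta\,G_{SS}}{\Gamma_S},\qquad
\frac{G_{SL}}{\mu_L-\mu_S^*}=\frac{i\delta\,G_{LL}}{\Gamma_L}.
\]
Since $G_{SL}=G_{LS}^*$, we get $G_{SS}/\Gamma_S=G_{LL}/\Gamma_L$. So $G_{ab}$ is proportional to $i(\mu_b-\mu_a^*)\langle K_a|K_b\rangle=\langle K_a|\Gamma|K_b\rangle$, which is the Bell--Steinberger relation. The CPT-invariant one-pole model is therefore unique up to an overall factor, which cancels in $H_\parallel$ and $r$:
\begin{equation}
A(t)=\int_0^\infty e^{-imt}\rho^0(m)\,dm .
\label{model}
\end{equation}

Let $\Delta m=m_L-m_S$ and
\begin{equation}
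\kappa=\frac{\delta}{1-\delta^2}\Big(\frac{\Gamma_S-\Gamma_L}2+i\Delta m\Big).
\end{equation}
The components (\ref{comp}) of $\rho^0$ are
\[
\rho^0_x=\frac{\rho^0_{LS}-\delta\rho^0_{SS}}{1-\delta^2}
=\frac{-\kappa}{2\pi(m-\mu_S^*)(m-\mu_L^*)},
\]
together with $\rho^0_s=\rho^0_{SS}-\delta\rho^0_x$ and $\rho^0_l=\rho^0_{LL}+\delta\rho^0_x$. For $t>0$ we turn the path in (\ref{model}) onto the negative imaginary axis, crossing the poles $\mu_S$ and $\mu_L$. This gives the exact formulae
\begin{equation}
s=e_S+\Gamma_SN_S+\delta\kappa N,\qquad
l=e_L+\Gamma_LN_L-\delta\kappa N,\qquad x=-\kappa N .
\label{exact}
\end{equation}
Here $N_S$, $N_L$ and $N$ are the integrals
\[
\frac1{2\pi i}\int_0^\infty\frac{e^{-yt}\,dy}{(z_1+iy)(z_2+iy)}
\]
with $(z_1,z_2)=(\mu_S,\mu_S^*)$, $(\mu_L,\mu_L^*)$ and $(\mu_S^*,\mu_L^*)$, respectively. The size of these threshold terms is measured by
\[
b=\frac{\Gamma_S}{2\pi E^2t},\qquad
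\epsilon_0=\frac{2(\Gamma_S+1/t)}E,\qquad
\epsilon_S=\frac b{|e_S|},\qquad \epsilon_L=\frac b{|e_L|}.
\]

\begin{theorem}
Assume $0\le\Delta m\le\Gamma_S/2$ and $|\kappa|\le\Gamma_S/100$, as is the case for kaons.

{\rm(a)} If $\epsilon\equiv\epsilon_0+\epsilon_S\le1/100$, then
\begin{equation}
h_{11}-h_{22}=\frac{\kappa\,e^{i\mu_St}}{2\pi iEt}
\big(1-e^{i(\mu_L-\mu_S)t}+\vartheta\big),\qquad|\vartheta|\le8\epsilon .
\label{early}
\end{equation}

{\rm(b)} If $\epsilon\equiv\epsilon_0+\epsilon_L+1/\epsilon_S\le1/100$, then
\begin{equation}
h_{11}-h_{22}=\frac{E\kappa}{\Gamma_S+\delta\kappa}\,(1+\vartheta),\qquad
|\vartheta|\le8\epsilon .
\label{plateau}
\end{equation}
\end{theorem}

\begin{proof}
Each $z_j$ satisfies $\Re z_j\ge E$ and $|z_j-E|\le\Gamma_S$. Hence $|z_j+iy|\ge E$ and
\[
\big|(z_1+iy)^{-1}(z_2+iy)^{-1}-E^{-2}\big|\le2(\Gamma_S+y)E^{-3}.
\]
Put $n=1/(2\pi iE^2t)$, so that $b=\Gamma_S|n|$. Each of the three integrals, denoted by $\mathcal N$, obeys
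\begin{equation}
|\mathcal N|\le|n|,\qquad|\mathcal N'|\le|n|/t,\qquad
|\mathcal N-n|\le\epsilon_0|n| .
\label{N}
\end{equation}
Thus $|s-e_S|$ and $|l-e_L|$ are at most $1.01\,b$, and $|x|\le b/100$. The derivatives of these three functions obey the same bounds divided by $t$.

By (\ref{slx}) and (\ref{exact}),
\[
h_{11}-h_{22}=\frac{\kappa NQ}{sl+x^2},\qquad Q=i(l-s)'-i(l-s)\frac{N'}N .
\]
In both cases $|e_S|\le|e_L|$, $b\le|e_L|/100$ and $|N'/N|\le1.02/t$. Therefore
\begin{align*}
|Q-E(e_L-e_S)|&\le2\Gamma_S|e_L|+\frac{2.02\,b}t+\frac{1.02\,(2|e_L|+2.02\,b)}t\\
&\le1.05\,\epsilon_0E|e_L| .
\end{align*}

Let $s_0=e_S$ in case (a) and $s_0=(\Gamma_S+\delta\kappa)n$ in case (b). Then $|s/s_0-1|$ is at most $1.01\,\epsilon_S$ in case (a), and at most $1.03(\epsilon_0+1/\epsilon_S)$ in case (b). In both cases $|l/e_L-1|\le1.01\,\epsilon_L$. It follows that
\[
\Big|\frac{sl+x^2}{s_0e_L}-1\Big|\le2.04\,\epsilon .
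\]
Combining this with (\ref{N}) we obtain
\[
h_{11}-h_{22}=\frac{\kappa nE}{s_0}\,(1+\vartheta_1)
\Big(1-\frac{e_S}{e_L}+\vartheta_2\Big),\qquad
|\vartheta_1|\le3.11\,\epsilon,\quad|\vartheta_2|\le1.05\,\epsilon .
\]
The product of the last two factors differs from $1-e_S/e_L$ by less than $7.4\,\epsilon$. This proves (a). It also proves (b), where $|e_S/e_L|=\epsilon_L/\epsilon_S\le\epsilon^2$.
\end{proof}

We insert the data of \cite{J06}: $E=497.648$ MeV, $\Delta m=3.489\times10^{-12}$ MeV, $\tau_S=0.8935\times10^{-10}$ s and $\tau_L=5.17\times10^{-8}$ s. For $\delta$ we take $3.32\times10^{-3}$ \cite{PDG}. Then
\[
\kappa/\Gamma_S\simeq(0.4991+0.4736\,i)\,\delta,\qquad
b\simeq3.49\times10^{-29}\,\tau_S/t .
\]
Formula (\ref{early}) holds with $\epsilon<10^{-7}$ for $10^{-6}\tau_S\le t\le100\,\tau_S$. At $t=\tau_S$ it gives $|h_{11}-h_{22}|\simeq3.5\times10^{-29}$ MeV.

The threshold term overtakes $e_S$ near $t=141\,\tau_S\simeq0.24\,\tau_L$. At $t=0.3\,\tau_L$ we have $1/\epsilon_S\simeq1.0\times10^{-7}$, and this quantity decreases afterwards. The function $\epsilon_L$ is convex and reaches $6\times10^{-8}$ at $t=120\,\tau_L$. So (\ref{plateau}) has a relative error below $2\times10^{-6}$ between these two times, and
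\begin{equation}
h_{11}(t)-h_{22}(t)\simeq(0.82+0.78\,i)\ {\rm MeV},\qquad
0.3\,\tau_L\le t\le120\,\tau_L .
\label{number}
\end{equation}
For the ratio, (\ref{slx}) and (\ref{N}) give
\begin{equation}
\Big|\frac r{r_0}-1\Big|\le\frac{4|\kappa|\,b/\Gamma_S}{|e_L|-|e_S|-2.04\,b}
<6\times10^{-32},\qquad0.01\,\tau_L\le t\le10\,\tau_L .
\label{rnumber}
\end{equation}

The estimates in the proof also determine the whole matrix $iA'A^{-1}$ in case (b). In the basis $K_S,K_L$ it is
\begin{equation}
H_\parallel=E\begin{pmatrix}0&0\\ \kappa/(\Gamma_S+\delta\kappa)&1\end{pmatrix}+O(\epsilon E).
\label{matrix}
\end{equation}
One eigenvalue has dropped to the threshold, while the other remains at the kaon mass. Their difference is now of order $E$ instead of $\Gamma_S$, which explains the size of (\ref{number}).

As shown in \cite{No}, the ansatz (\ref{pole}) cannot be both exactly CPT-invariant and exactly normalized. In (\ref{model}) we have $\|1-A(0)\|\le(\Gamma_S+\Gamma_L)/(2\pi E)$. The defect is removed, and the equality of the diagonal amplitudes is kept, by passing to $A(0)^{-1/2}A(t)A(0)^{-1/2}$. This conjugates $H_\parallel$ by $A(0)^{-1/2}$. The very small quantities (\ref{early}) and (\ref{rnumber}) are sensitive to this change. By (\ref{matrix}), the plateau moves only by $O(\Gamma_S)$.

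\section{Verification of the plateau in the Friedrichs--Lee model}

We now show that the plateau does not depend on the one-pole ansatz. On $\mathbb C^2\oplus L^2((0,\infty);\mathbb C^2)$ let
\[
H\begin{pmatrix}\xi\\ f\end{pmatrix}=
\begin{pmatrix}(m_0+\lambda M_1)\xi+\int Vf\,dm\\ mf+V\xi\end{pmatrix},\qquad
V(m)=\Big(\frac{\lambda\,\Gamma_1(m)}{2\pi}\Big)^{1/2},
\]
where $m_0>0$ and $\lambda>0$ is the square of the weak coupling. The matrices $M_1$ and $\Gamma_1(m)\ge0$ are Hermitian with equal diagonal elements. The model is exactly unitary and CPT-invariant. We make two assumptions.

\begin{itemize}
\item[(i)] $\Gamma_1$ is analytic near a sector $|\arg m|\le\phi$, $m\ne0$, with $0<\phi<\pi/2$. For some $\nu>0$ it satisfies there $\|\Gamma_1(m)\|\le C\min(|m|^\nu,|m|^{-2})$ and
\[
m^{-\nu}\Gamma_1(m)\to Y=Y_0\begin{pmatrix}1&\zeta\\ \zeta^*&1\end{pmatrix}
\quad(m\to0),\qquad Y_0>0 .
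\]
\item[(ii)] With $\Sigma(z)=\frac1{2\pi}\int_0^\infty\Gamma_1(m)(z-m)^{-1}dm$, the eigenvalues of the matrix $H_1=M_1+\Sigma(m_0+i0)$ have imaginary parts $-\gamma_S/2<-\gamma_L/2<0$.
\end{itemize}
Here $H_{LOY}=m_0+\lambda H_1$, so $p$ and $q$ do not depend on $\lambda$.

\begin{theorem}
Suppose that $2pq+q^2\zeta+p^2\zeta^*\ne0$. Let $t=v\lambda^{-1}\ln(1/\lambda)$, where $2(\nu+2)/\gamma_S<v<2(\nu+2)/\gamma_L$. Then
\begin{equation}
\lim_{\lambda\to0}\big(h_{11}(t)-h_{22}(t)\big)
=m_0\,\frac{p^2\zeta^*-q^2\zeta}{2pq+q^2\zeta+p^2\zeta^*}.
\label{FL}
\end{equation}
The modulus of the limit is at least $m_0|\delta|\,|\zeta|/(1+|\zeta|)$.
\end{theorem}

\begin{proof}
The function $\Sigma$ is bounded on the cut plane. Indeed, for $\Im z\le0$ its path can be turned to $\arg m=\phi$, where $|z-m|\ge|m|\sin\phi$, and the other half-plane is symmetric. Its continuation from above into the lower half of the sector, $\Sigma_+=\Sigma-i\Gamma_1$, is therefore bounded too.

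The resolvent of $H$ compressed to $\mathbb C^2$ is
\[
G(z)=\big(z-m_0-\lambda M_1-\lambda\Sigma(z)\big)^{-1}.
\]
Define $G_+$ in the same way with $\Sigma_+$. Its poles lie within $O(\lambda)$ of $m_0$. Put $z=m_0+\lambda z'$ and apply Hurwitz's theorem to $\det(z'-M_1-\Sigma_+(z))$. For small $\lambda$ this determinant has exactly two zeros, both simple. They give poles $\mu_a$ with $\Im\mu_a=-\lambda(\gamma_a+o(1))/2$. The residues $R_a$ have rank one and equal diagonal elements, and they tend to the spectral projections of $H_1$.

There are no real poles, so $A$ has the density $\frac i{2\pi}(G_+-G)=\frac\lambda{2\pi}G\,\Gamma_1G_+$ on $m>0$, with $G$ taken from below. Turning the path gives
\[
A(t)=R_Se_S+R_Le_L+U(t),\qquad
U(t)=\frac\lambda{2\pi}\int_{\arg z=-\phi}e^{-izt}G\,\Gamma_1G_+\,dz .
\]
On this ray $z^{-\nu}G\Gamma_1G_+$ is uniformly bounded, and it tends to $Y/m_0^2$ as $z,\lambda\to0$. Rescaling $z$ by $1/t$ and using dominated convergence, we get
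\[
U=f(t)\,(Y+o(1)),\qquad U'=O(|f|/t),\qquad
f(t)=\frac{\lambda\int_0^\infty y^\nu e^{-y}dy}{2\pi m_0^2\,(it)^{\nu+1}} .
\]
At the stated time $|f|=\lambda^{\nu+2+o(1)}$ and $|e_a|=\lambda^{v\gamma_a/2+o(1)}$. Hence $e_S/f\to0$ and $f/e_L\to0$.

A matrix of rank one with equal nonzero diagonal elements is a multiple of the projection on some $(p_\lambda,-q_\lambda)$ along $(p_\lambda,q_\lambda)$. For $R_L$ we may take $(p_\lambda,q_\lambda)\to(p,q)$. The first identity in (\ref{slx}) holds in this basis as well, and in it $R_L$ contributes only to $l$. Consequently
\begin{gather*}
l=e_L(1+o(1)),\qquad il'=m_0e_L(1+o(1)),\\
s=f\,(Y_s+o(1)),\qquad x=f\,(Y_x+o(1)),\qquad s',x'=o(|f|).
\end{gather*}
So $h_{11}-h_{22}\to-m_0Y_x/Y_s$, which is (\ref{FL}). Finally, $|p^2\zeta^*-q^2\zeta|\ge|\delta||\zeta|$, and the denominator has modulus at most $1+|\zeta|$.
\end{proof}

If one channel dominates at the threshold, then $|\zeta|=1$ and the limit is $m_0(p-q\zeta)/(p+q\zeta)$. This is the distance to the threshold times the ratio of the $K_L$ and $K_S$ amplitudes into that channel. As a check, replace $Y$ by the constant matrix $\Gamma$, whose $x$ and $s$ components are $-\kappa$ and $\Gamma_S+\delta\kappa$. The value $-m_0Y_x/Y_s$ then reproduces (\ref{plateau}).

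\section{Final remarks}

Our values (\ref{number}) and (\ref{rnumber}) disagree with (\ref{old1}) and (\ref{old2}), and rounding error is the likely cause. At $t=\tau_L$ we have $|\det A|\simeq4\times10^{-32}$, while $|A_{11}A_{22}|\simeq0.09$. About thirty digits cancel in the determinant, which is beyond double precision. The number (\ref{old2}) agrees in all six digits with $3\cdot2^{-53}$, that is, with three units of double-precision roundoff. The analytic estimate of \cite{J04} drops both $e_S$ and the threshold terms. By (\ref{exact}), what then remains of $A$ has rank one and does not determine $H_\parallel$.

Theorem 2 shows that an effect of order $\Gamma/m$ in $r(t)$ does not follow from general principles. Unitarity, CPT symmetry, CP violation and a spectrum bounded from below force only an exponentially small effect on a given time interval. For $I=[\tau_S,2\tau_S]$ and $m_g=0$ the exponent $\pi TE$ is about $4\times10^{14}$. The construction in Section 4 is asymptotic, and we do not claim that it describes real kaons. Likewise, Sections 5 and 6 treat a single threshold, whereas real kaons have several.

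Finally, the plateau is not the mass difference measured in CPT tests. Those tests fit the amplitudes with a constant matrix $K$. If $K$ has distinct eigenvalues $k_1,k_2$, then
\[
(e^{-itK})_{11}-(e^{-itK})_{22}
=(K_{11}-K_{22})\,\frac{e^{-itk_1}-e^{-itk_2}}{k_1-k_2}.
\]
The equality $A_{11}=A_{22}$ is exact, as stressed in \cite{No,Az}. So a fit which reproduces $A$ within $\eta$ at one instant $t$ satisfies
\[
|K_{11}-K_{22}|\le\frac{2\eta\,|k_1-k_2|}{|e^{-itk_1}-e^{-itk_2}|}.
\]
A fitted difference above this bound would signal CPT violation, whatever the value of $h_{11}(t)-h_{22}(t)$. Contrary to the conclusion drawn in \cite{J04,J06}, the inequality of the exact diagonal elements therefore does not invalidate these tests.

\end{document}
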